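\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\parskip=3pt
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{\centerline{Black Hole Kicks Close to the Speed of Light}}

Two decades have passed since computers first followed a pair of black holes through merger, and the largest known recoil has been revised upward many times since. The mechanism was understood much earlier~\cite{early}: waves that leave with net momentum push the remnant the other way. What has remained open is how fast the remnant can go.

Non-spinning inspirals were found to reach 175 km/s~\cite{G07}. Opposite spins in the orbital plane raised this to about 4000 km/s~\cite{super}, and hyperbolic encounters to 10,000 km/s~\cite{H09}, the largest value in Laguna's 2009 review~\cite{MOG}. Partially aligned spins later brought inspirals near 5000 km/s~\cite{hangup}. Relativistic grazing collisions gave 15,000 km/s, with tentative extrapolations up to 45,000 km/s~\cite{S11}. The present benchmark is due to Healy and Lousto~\cite{HL}, who inferred from 1381 simulations an ultimate recoil of $28{,}562\pm342$ km/s, just under a tenth of the speed of light.

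This brief shows that black hole mergers in vacuum can produce kicks arbitrarily close to the speed of light. Set $G=c=1$. Two non-spinning holes, each of mass $m$, approach with speed $u=\tanh y$ and Lorentz factor $\gamma=\cosh y$ in their center-of-momentum frame. The kick $V=\tanh\chi$ is the speed of the single final hole in the rest frame of the whole initial system, so all of its momentum is balanced by gravitational waves. There are three results.

\begin{enumerate}
\item \emph{Two holes and a weak wave.} For any $0<\epsilon<u/2$, an incoming wave train carrying a fraction $\epsilon$ of the pair's energy can produce
\begin{equation}\label{r1}
\frac{1+V}{1-V}=\frac{1+4\epsilon\gamma^2(1+u)}{1+2\epsilon}.
\end{equation}
Hence $V\to1$ as $\gamma\to\infty$, however small $\epsilon$ is.

\item \emph{Three holes and no incoming waves.} A third hole of arbitrarily small energy can produce
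\begin{equation}\label{r2}
1-V=\gamma^{-2/3+o(1)}\qquad(\gamma\to\infty).
\end{equation}

\item \emph{The largest kick at a given collision speed.} Let $V_*(u)$ be the supremum of $V$ when the pair is accompanied by additional holes and waves, in the limit where the additional energy tends to zero. Then
\begin{equation}\label{r3}
\frac{\gamma^2-1}{\gamma^2+1}\;\le\;V_*(u)\;\le\;\frac{2\gamma^2-1}{2\gamma^2+1}.
\end{equation}
This determines $1-V_*$ within a factor of two. The lower bound exceeds the benchmark of~\cite{HL} for every $u\ge0.42$, and is $0.6$ at $\gamma=2$.
\end{enumerate}

These are limiting values, approached by collisions whose initial masses, spins and speeds tend to the nominal ones. They are derived with black hole perturbation theory and matched asymptotics, under the assumptions listed below, and are not existence theorems for the Einstein equations. For a binary with no third body and no incoming wave, I obtain only the upper bound in (\ref{r3}).

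Several ingredients are borrowed. A black hole can act as a mirror~\cite{Stuckey}, and a moving one amplifies what it reflects~\cite{Dyson,Kipping,CV}, as in Fermi acceleration~\cite{Fermi}. A light body shuttling between heavy ones is a familiar device in celestial mechanics~\cite{shuttle}, as is the approximation of true orbits by chains of point collisions~\cite{BM}. Recoil through mass loss from one member of a pair is Blaauw's mechanism~\cite{Blaauw}. The radiating whirl orbits are those of~\cite{PK,GABN}. What is new, to my knowledge, is their use to drive a merger remnant, and the results (\ref{r1})--(\ref{r3}). The ejection at $0.51c$ seen in a cluster simulation~\cite{cluster} is a different effect, in which other holes take up the momentum.

\section*{\centerline{Assumptions and a ceiling}}

I use three standard assumptions.

(i) Cosmic censorship holds, and a head-on collision leaves a single hole that settles down.

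(ii) Distant encounters are independent~\cite{match}. Take finitely many encounters, with all distances between them proportional to $D$. As $D\to\infty$, each proceeds as in isolation and the bodies move on straight lines in between. The corrections come from fields that fall off as $1/r$. They are $o(1)$ in the momenta and $o(D)$ in the positions, and depend continuously on the data.

(iii) A weak wave or a light body near a hole is described by perturbation theory, with slow radiation reaction treated adiabatically.

The ceiling is a small extension of Hawking's argument~\cite{Hawking}. Let $E$ be the total energy in the rest frame of the system and $M_f$ the final mass. The waves carry energy $E-M_f\cosh\chi$ and momentum $M_f\sinh\chi$, and the first cannot be smaller than the second. Combining this with the area theorem gives
\begin{equation}\label{ceil}
e^{\chi}\le\frac{E}{M_f}\le\frac{E}{\big(\sum_i m_{i,\rm irr}^2\big)^{1/2}},
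\end{equation}
where the sum is over the irreducible masses of the initial holes. For $E\to2m\gamma$ this gives $e^{2\chi}\le2\gamma^2$, which is the upper bound in (\ref{r3}).

\section*{\centerline{Three elementary encounters}}

Write $p^\pm=p^0\pm p^z$, so that a mass $M$ with rapidity $w$ along $z$ has $p^\pm=Me^{\pm w}$. Let $\Theta$ be the total angle through which a scattered body is turned, including complete revolutions. For a Schwarzschild geodesic, timelike or null, $\Theta$ rises continuously from $0$ to $\infty$ as the impact parameter falls to its capture value. In particular, $\Theta=\pi$ occurs.

\emph{Reflection.} A light hole of mass $\mu$ that passes a heavy one with $\Theta=\pi$ has its velocity reversed in the heavy hole's frame. At fixed relative speed, the radiated and absorbed energy and angular momentum are $O(\mu^2)$. To first order in $\mu$ this is an elastic collision on a line.

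\emph{Mirror.} Take a hole of mass $M$ at rest and a narrow axisymmetric bundle of null rays around those that arrive along $+z$ with $\Theta=\pi$. Short gravitational waves transport their energy along such rays~\cite{Isaacson}. Given $\delta>0$, we can therefore fix the bundle, and then the wavelength, so that an axisymmetric linear wave packet of energy $\mathcal E$ has
\[
k_{\rm in}=\mathcal E(1,0,0,1)+O(\delta\mathcal E),\qquad
k_{\rm out}=\mathcal E(1,0,0,-1)+O(\delta\mathcal E),
\]
and loses at most $\delta\mathcal E$ to the horizon. With the shape of the packet fixed, nonlinear corrections are $o(\mathcal E)$ as $\mathcal E\to0$. The hole gains rapidity $2\mathcal E/M$ and keeps its mass, up to these errors. By symmetry it stays on the axis and acquires no spin.

Now send a train of well separated packets, each prepared in the current rest frame of the hole. Raising the rapidity from $w_1$ to $w_2$ takes $O(1/\mathcal E)$ packets, so the accumulated error is $O(\delta)+o(1)$. In the limit the incoming waves have only a $k^+$ component and the outgoing waves only a $k^-$ component. Conservation of four-momentum gives
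\begin{equation}\label{mirror}
k^+_{\rm in}=M(e^{w_2}-e^{w_1}),\qquad
k^-_{\rm out}=M(e^{-w_1}-e^{-w_2}).
\end{equation}
A finite train realizes (\ref{mirror}) to any desired accuracy. Its amplitude falls off as $1/r$, so it counts as one encounter in (ii).

\emph{Whirl.} Here I use the analysis of Gundlach, Akcay, Barack and Nagar~\cite{GABN}. A light body tuned close to the capture threshold joins the unstable circular orbit of its own energy, and then drifts along the family of such orbits as it radiates. This solution has one growing mode. The amplitude of that mode, set by the impact parameter, decides when the body leaves. A body arriving with rapidity $s'$ can thus be sent back to infinity with any rapidity $s$ in $0<s<s'$.

The whirl lasts a time $O(1/\mu)$. To leading order $\Theta$ is $M/\mu$ times the integral of a positive function over $[s,s']$. One extra revolution therefore changes $s$ or $s'$ by only $O(\mu)$, and we may prescribe the exit direction as well.

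The waves from a whirl carry energy of order $\mu$, but momentum $o(\mu)$ in the heavy hole's frame. The component normal to the orbit vanishes by symmetry. The in-plane flux has the form
\[
\dot P_1+i\dot P_2=\mu^2\,\mathcal G(\mu t)\,e^{i\phi(t)}+O(\mu^3),
\]
where $\mathcal G$ and $\dot\phi$ are smooth functions of $\mu t$. These orbits have $r<4M$, so $|\dot\phi|>1/(8M)$, and one integration by parts bounds the time integral by $O(\mu^2)$. The approach and departure add $O(\mu^2|\ln\mu|)$.

Some of the lost energy enters the heavy hole. Let $f_0$ be the horizon's share of the flux on a circular orbit with $3M<r\le4M$. It is a smooth function of $r$, and it is below $1/2$ where it has been computed~\cite{GABN,Barack}. Toward the light ring the fluxes at the horizon and at infinity diverge with the same leading coefficient, so $f_0\to1/2$~\cite{B21,B26}. I take from these works the two facts
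\begin{equation}\label{F}
F\equiv\sup f_0<1,\qquad f_0\to\tfrac12\quad\hbox{as } r\to3M.
\end{equation}
They are needed only for the second result. The heavy hole also absorbs a spin $O(\mu)$, whose sign we select through the sense of the whirl.

\section*{\centerline{Two holes and a weak wave}}

Call the heavy holes $A$ and $B$. Hole $A$ starts on the right with rapidity $-y$, and $B$ starts far to the left with rapidity $y$. Use $A$ as a mirror for a train of total energy $W=2m\gamma\epsilon$. By (\ref{mirror}) its new rapidity $w$ satisfies
\[
e^{w}=e^{-y}+4\gamma\epsilon .
\]
For $\epsilon<u/2$ we have $w<y$, so the holes still approach. The configuration is axisymmetric, and they collide head-on. Their masses are equal, so by reflection symmetry the remnant has rapidity $(w+y)/2$.

The whole initial system, waves included, has $P^+=2m\gamma(1+2\epsilon)$ and $P^-=2m\gamma$. Its rapidity is $\frac12\ln(1+2\epsilon)$. Subtracting,
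\[
e^{2\chi}=\frac{1+4\epsilon\gamma e^{y}}{1+2\epsilon},
\]
which is (\ref{r1}) because $e^y=\gamma(1+u)$.

For example, $\gamma=5$ and $\epsilon=0.01$ give $V=0.49$. With $\epsilon=\gamma^{-3/2}$ we get $V\to1$ while even $W/m$ tends to zero. The waves are weak in the center-of-momentum frame, though not in the frame of $A$. They serve to turn the kinetic energy of $A$ into a beam.

\section*{\centerline{Three holes and no incoming waves}}

Now let a hole $C$ of small mass $\mu$ travel back and forth between $A$ and $B$, with a reflection at $B$ and a whirl at $A$. I first treat the motion as collinear. The section on aiming shows that the sequence can be realized, and that departures from a line do not affect the limit.

Let $a$ and $b$ be the current rapidities of $A$ and $B$. Put $\Delta=b-a$ and $\kappa=\cosh\Delta$, and write the mass of $A$ as $xm$. Initially $\Delta=2y$ and $x=1$. Fix $s>0$, and let $C$ always leave $A$ with relative rapidity $s$. It meets $B$ with relative rapidity $\Delta+s$ and returns to $A$ with relative rapidity $2\Delta+s$.

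Define $h=2\mu\sinh(\Delta+s)$. In its own frame, $B$ receives momentum $-h$. In the frame of $A$, the momentum and energy that $C$ gives up are
\begin{align*}
\mu[\sinh(2\Delta+s)+\sinh s]&=h\kappa,\\
\mu[\cosh(2\Delta+s)-\cosh s]&=h\sinh\Delta .
\end{align*}
All of this momentum goes to $A$, together with a fraction $f(\Delta)$ of the energy. Here $f$ is the mean of $f_0$ over specific energies from $\cosh s$ to $\cosh(2\Delta+s)$. By (\ref{F}), $f\le F$, and $f\to1/2$ as $\Delta\to\infty$. Up to $o(\mu)$, one cycle produces the changes
\begin{equation}\label{step}
db=-\frac hm,\qquad da=\frac{h\kappa}{xm},\qquad dx=\frac{fh\sinh\Delta}{m}.
\end{equation}

The heavy pair has $P^\pm=m(xe^{\pm a}+e^{\pm b})$ and rapidity $Y=\frac12\ln(P^+/P^-)$. The escaping waves remove $(1-f)h\sinh\Delta\,e^{\pm a}$ from $P^\pm$, so
\[
dY=\frac{(1-f)h\sinh\Delta}{2m}\left[\frac1{x+e^{-\Delta}}-\frac1{x+e^{\Delta}}\right]
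=\frac hm\,\frac{(1-f)\sinh^2\Delta}{1+x^2+2x\kappa}.
\]

Since $d\Delta=-h(x+\kappa)/(xm)$, it takes $O(1/\mu)$ cycles to reduce $\Delta$ to a small fixed value $\Delta_1$. At fixed $y$ all Lorentz factors stay bounded as $\mu\to0$. The errors are therefore uniform and sum to $o(1)$. Dividing by $d\Delta$, and letting $\mu\to0$ and then $\Delta_1\to0$, we obtain
\begin{equation}\label{ode}
\frac{d\ln x}{d\Delta}=-\frac{f\sinh\Delta}{x+\kappa},\qquad x(2y)=1,
\end{equation}
and the final rapidity
\begin{equation}\label{Y}
Y=\int_0^{2y}(1-f)\,g\,d\Delta,\qquad
g=\frac{\kappa+1}{\kappa+x}\cdot\frac{\kappa-1}{2\kappa+x+1/x}.
\end{equation}
As a check, $f=0$ gives $x=1$ and $Y=y-\tanh y$. The same value follows by integrating $db/d\Delta=1/(1+\kappa)$.

On its last visit $C$ falls into $A$, and then $A$ and $B$ merge head-on at low relative speed. Applying (\ref{ceil}) to this last merger alone gives $|\chi-Y|\le\frac12\ln2$. Simulations indicate that the actual kick from such a merger is at most 10--20 km/s~\cite{AB}.

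To evaluate (\ref{Y}) at large $y$, note that $x$ grows and $\kappa$ falls as $\Delta$ decreases. They are equal at a single point $\Delta_*$. Monotonicity of $x$ gives
\[
\frac x\kappa\le2e^{-(\Delta-\Delta_*)}\quad(\Delta\ge\Delta_*),\qquad
\frac\kappa x\le2e^{-(\Delta_*-\Delta)}\quad(\Delta\le\Delta_*).
\]
Below $\Delta_*$ we have $g\le\kappa/x$, so that range contributes $O(1)$ to $Y$. Above $\Delta_*$ we have $g=\frac12+O(x/\kappa)$ and $\sinh\Delta/(x+\kappa)=1+O(x/\kappa)$, and both errors integrate to $O(1)$.

Put $I=\int_{\Delta_*}^{2y}f\,d\Delta$. Equation (\ref{ode}) gives $\ln\cosh\Delta_*=I+O(1)$, that is, $\Delta_*=I+O(1)$. Equation (\ref{Y}) then gives
\[
Y=\tfrac12(2y-\Delta_*-I)+O(1)=y-\Delta_*+O(1).
\]
From $I\le F(2y-\Delta_*)$ it follows that
\begin{equation}
\chi\ge\frac{1-F}{1+F}\,y-O(1).
\end{equation}
Thus $F<1$ alone implies $V\to1$. Using also $f\to1/2$, we have $I=\frac12(2y-\Delta_*)+o(y)$. Hence $\Delta_*=2y/3+o(y)$ and $\chi=y/3+o(y)$, which is (\ref{r2}).

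The kick is already large at moderate boosts. Take $F=1/2$, as the published fluxes indicate. Since $x\ge1$, equation (\ref{ode}) implies $x^2\le2\gamma^2/(1+\kappa)$. The function $g$ increases with $\kappa$ and decreases with $x$. At $\gamma=3$, where $\kappa$ starts at 17, we therefore have
\begin{align*}
x&\le2,& g&>0.215 &&\hbox{for } 3.5\le\kappa\le7,\\
x&\le3/2,& g&>0.349 &&\hbox{for } 7\le\kappa\le17.
\end{align*}
These intervals have lengths greater than $0.70$ and $0.89$ in $\Delta$. So $Y>0.23$, a kick above 67,000 km/s.

\section*{\centerline{Approaching the ceiling}}

The whirl wastes energy, because the heavy hole absorbs part of it and the rest is not beamed. Both losses disappear if the light hole serves as the mirror.

Allow any masses $m_A$ and $m_B$, with total energy $E$ in their center-of-momentum frame. Fix $\Lambda$ much larger than their initial rapidities. Let $C$ approach $B$ with rapidity $-\Lambda$. Reflection at $B$ changes this to $2b+\Lambda$, and reflection at $A$ changes it to $-\Lambda-2\Delta$. While $C$ is on its way back to $B$, let a wave train restore its rapidity to $-\Lambda$. By (\ref{mirror}),
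\[
k^+_{\rm in}=\mu e^{-\Lambda}(1-e^{-2\Delta}),\qquad
k^-_{\rm out}=\mu e^{\Lambda}(e^{2\Delta}-1),
\]
so $k^+_{\rm in}\le e^{-2\Lambda}k^-_{\rm out}$. The sum of $k^-_{\rm out}$ over all cycles cannot exceed the total $P^-$, which is $E+O(\mu)$. The total incoming wave energy therefore obeys
\begin{equation}\label{W}
W=\tfrac12\sum k^+_{\rm in}\le\tfrac12e^{-2\Lambda}\,[E+O(\mu)].
\end{equation}

Each cycle lowers $b$ by $2\mu\sinh(b+\Lambda)/m_B$ and raises $a$, so $\Delta$ reaches $\Delta_1$ after $O(1/\mu)$ cycles. The inelastic effects of all the reflections add up to $O(\mu)$. We choose the accuracy of the mirror after $\mu$, so its accumulated errors are negligible too.

In the limit the heavy holes keep their masses, and the outgoing waves remove no $P^+$. As $\mu\to0$ and then $\Delta_1\to0$, the two holes reach a common rapidity $Y$ with
\[
(m_A+m_B)\,e^{Y}=E+2W .
\]
The initial energy of $C$ vanishes with $\mu$, and (\ref{W}) makes $W$ as small as we wish by the choice of $\Lambda$. Thus an arbitrarily small additional energy yields
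\begin{equation}\label{best}
Y=\ln\frac{E}{m_A+m_B}.
\end{equation}

As before, $C$ is finally captured and the pair merges head-on. For equal masses this merger adds no kick, by symmetry. Then $e^\chi=\gamma$, which is the lower bound in (\ref{r3}).

\section*{\centerline{Aiming the light hole}}

It remains to show that initial conditions exist for the last two constructions. Each encounter gives a small transverse impulse, and these could make the bodies miss one another. The remedy is to solve for the history starting from its end. Every encounter is still the physical one, running forward in time. We only determine its incoming state from its outgoing state.

First treat the encounters as point events in flat spacetime, joined by straight world lines, with all motion in one plane. Prescribe the last event, at which non-spinning $A$ and $B$ meet with relative rapidity $\Delta_1$ and with the masses and velocities found above. Place the capture of $C$ earlier on the world line of $A$, with $C$ arriving from $B$ at its nominal speed. Earlier events alternate between $B$ and $A$.

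At each of these events the outgoing states are known. The unknowns are $\Theta$ and the incoming states. We require that the incoming line of $C$, traced backward, meet the world line of the other heavy hole. The intersection is the preceding event. As $\mu\to0$, the heavy hole is unchanged by the encounter, and the incoming direction of $C$ turns at unit rate with $\Theta$. For small $\mu$ the equations at this event therefore have a solution with invertible Jacobian.

At a whirl this fixes $\Theta$ only modulo $2\pi$. Choose the number of revolutions so that the incoming rapidity is $2\Delta+s+O(\mu)$. The preceding whirl then has exit rapidity $s+O(\mu)$, so these errors do not accumulate. Choose the sense of each whirl so that the spin of $A$ stays $O(\mu)$. Such a spin alters the transfers in a cycle by $O(\mu^2)$. Tidal changes in the mass and spin of $C$ are of higher order still.

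A mirror event imposes no extra condition. Its wave train belongs to the incoming data, and can be centered on $C$ and aligned with its motion. At the earliest event of all, let $C$ arrive sideways from infinity, so that it has no previous encounter.

Next we check that this history is nearly collinear. Work in the frame of $A$ just after its $n$th encounter. Let $\vartheta_n$ be the angle between the velocity of $B$ and the direction from $B$ to $A$. Then $\sin\vartheta_n$ is the impact parameter of the pair divided by its separation.

Without recoil the impact parameter would be constant. During a collinear round trip of light the separation shrinks by the factor $e^{-2\Delta}$, and since $C$ is slower than light it shrinks by more in one cycle. Recoil changes the angle by $O(\mu)$. For small angles there are thus constants $\rho<1$ and $K$, independent of $\mu$ and $n$, with
\[
|\vartheta_n|\le\rho\,|\vartheta_{n+1}|+K\mu .
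\]
The last angle is zero, so $|\vartheta_n|\le K\mu/(1-\rho)$ for all $n$. The transfers in each cycle are themselves $O(\mu)$, and this misalignment changes them by $O(\mu^2)$. That is within the error allowed above. The history therefore converges to the collinear one, and its initial masses, spins and speeds converge to the nominal values.

Finally, fix $\mu$, and with it the finite number of events, and multiply all distances by $D$. Regard the event positions divided by $D$, the incoming states and the angles $\Theta$ as unknowns. The equations say that what leaves each event arrives at the next. For point events their Jacobian is block triangular in the backward ordering, with the invertible blocks just found.

At finite $D$ the encounters have nonzero impact parameters and durations, but these stay bounded as $D\to\infty$. Together with the corrections in (ii), they perturb the equations by a continuous term that tends to zero. A nondegenerate solution of a finite system survives such a perturbation, by Brouwer's fixed point theorem. The required initial conditions thus exist for all sufficiently large $D$.

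\section*{\centerline{Outlook}}

These collisions need enormous separations and extreme tuning, and I do not expect them to occur in nature. They show that general relativity sets no limit below $c$ on the recoil of a merger remnant, even when the initial state contains nothing but three black holes. They also show that any lower limit for binaries can be broken by adding arbitrarily little energy. Whether an exactly isolated binary can exceed the value of~\cite{HL} is still open, as is the position of $V_*$ between the two sides of (\ref{r3}). The first construction is axisymmetric and gives large kicks at moderate boosts, which makes it the natural one for numerical relativity to try.

\end{document}
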